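\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\title[K-instability of complete symmetric varieties]
{K-instability of complete quadrics\\ and other complete symmetric varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Symmetric space, wonderful compactification, complete quadrics,
K\"ahler--Einstein metric, K-stability, moment polytope}
\subjclass[2020]{14M27, 14J45, 32Q20}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ch}{\mathcal{C}}
\newcommand{\Ex}{\mathbf{E}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Aa}{\mathrm{A}}
\newcommand{\Bb}{\mathrm{B}}
\newcommand{\Cc}{\mathrm{C}}
\newcommand{\BC}{\mathrm{BC}}
\newcommand{\Dd}{\mathrm{D}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}
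\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{Corollary}{Corollary}
\theoremstyle{definition}
\newtheorem*{Example}{Example}
\newtheorem*{Remark}{Remark}

\begin{document}

\begin{abstract}
We prove that the variety of complete quadrics in $\PP^{n-1}$ has no
K\"ahler--Einstein metric for large~$n$, and that its greatest Ricci
lower bound is $O(n^{-1/2})$. The same holds for the wonderful
compactification of any irreducible adjoint symmetric space of large
rank, whenever it is Fano. This follows from an inequality which is
valid for all $\QQ$-Fano equivariant compactifications of such a space
and whose constant does not depend on the root multiplicities. The proof
integrates by parts on the moment polytope along a vector field which
contracts a group of neighboring coordinates.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a connected semisimple complex algebraic group of adjoint
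type, $\theta$ an involution of~$G$, and $H=G^{\theta}$. The symmetric
space $G/H$ has a distinguished smooth equivariant completion~$X$, the
wonderful compactification of De~Concini and Procesi~\cite{CP}. Its
boundary consists of $r$ smooth divisors $D_1,\dots,D_r$ with normal
crossings, where $r$ is the rank of~$G/H$. The oldest example is the
variety of complete quadrics, which compactifies the space of smooth
quadrics in~$\PP^{n-1}$. General equivariant embeddings of $G/H$ were
classified by Vust~\cite{Vust}. In most cases $X$ is a Fano variety
(see~\cite{Ruzzi} and~\S\ref{examples}), and one may ask whether it is
then always K\"ahler--Einstein.

For each given variety this is decided by the barycenter criterion of
Delcroix, obtained in~\cite{Del1} for group compactifications and
in~\cite{Del2} for spherical varieties. The criterion involves integrals
over an $r$-dimensional polytope, which have been evaluated in small
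rank. The answer is affirmative for $r=1$, where $X$ is homogeneous, for
complete conics~\cite{Del2}, for wonderful compactifications of groups
of rank two~\cite{Del1}, and for those of the spaces of type AIII and
rank two~\cite{HHP}. Smooth symmetric Fano varieties of Picard number
one are K\"ahler--Einstein as well~\cite{LPY}. The K-unstable examples
found in~\cite{Del1} are not wonderful. We know of no answer in the
literature for complete quadrics of arbitrary dimension.

We show that the answer is negative in every series once the rank is
large, and that the failure grows with the rank. Let $Y$ be a $\QQ$-Fano
equivariant compactification of an irreducible space~$G/H$. Each $D_k$
is a divisor over~$Y$, so it has a log discrepancy $A_Y(D_k)$ and an
expected vanishing order~$S_Y(D_k)$. Our main result
(Theorem~\ref{main}) is that, for large~$r$,
\[
\max_k\,\max\{A_Y(D_k),S_Y(D_k)\}\ge c\sqrt r,
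\]
where $c>0$ is an absolute constant. For $Y=X$ all these log
discrepancies equal~$1$, so that the stability threshold of $X$ is
$O(r^{-1/2})$. In particular, irreducible K\"ahler--Einstein wonderful
symmetric varieties have bounded rank.

We do not compute the barycenter. The Duistermaat--Heckman measure of
$Y$ is treated as the distribution of a system of mutually repelling
points on a line. If all $A_Y(D_k)$ and $S_Y(D_k)$ were small, the
points would stay very close to an arithmetic progression. An
integration by parts shows that they must fluctuate more than that. This
device is borrowed from random matrix theory, where it is known as the
loop equation (see Johansson~\cite{Joh}), and we use it as in the proof
of the Cram\'er--Rao inequality. The difficulty specific to our problem
comes from the facets of the polytope. We choose the vector field so
that all their contributions have the same sign.

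The paper is arranged as follows. After fixing the notation
in~\S\ref{notation}, we recall the valuative criterion of K-stability
in~\S\ref{valuative}, and express $A_Y(D_k)$ and $S_Y(D_k)$ in terms of
the moment polytope in~\S\ref{polytope}. The latter is a variant of
computations in~\cite{Del2}, included for completeness. From then on the
problem concerns convex polytopes only. It is put into coordinates
in~\S\ref{coord}. The sums which appear in the integration by parts are
estimated in~\S\ref{sums}, and the vector field is studied
in~\S\ref{field}. The main theorem is proved in~\S\ref{instab} and
applied to the classical series in~\S\ref{examples}.

\begin{Remark}
The constants are effective, but we have not evaluated them. We do not
determine the first rank in which instability occurs, and we do not
prove that the exponent $1/2$ is optimal.
\end{Remark}

\section{Notation}
\label{notation}

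\noindent
$T\subset G$ is a $\theta$-stable maximal torus containing a maximal
$\theta$-split torus. Positive roots $\beta$ of $G$ are chosen so that
either $\theta\beta=\beta$ or $\theta\beta<0$.\\
$E$ is the $(-1)$-eigenspace of $\theta$ in the real span of the
characters of~$T$.\\
$\langle\cdot,\cdot\rangle$ is an inner product invariant under $\theta$
and the Weyl group.\\
$\Phi=\{\beta-\theta\beta\}\setminus\{0\}\subset E$ is the restricted
root system. It may be non-reduced. We always assume that $G/H$ is
\emph{irreducible}, i.e., that $\Phi$ is irreducible.\\
$m_{\alpha}$ is the number of roots $\beta$ with
$\beta-\theta\beta=\alpha$.\\
$\Phi^{+}\supseteq\{\sigma_1,\dots,\sigma_r\}$ are the positive and the
simple roots of~$\Phi$.\\
$\omega_1^{\vee},\dots,\omega_r^{\vee}$ is the basis of $E$ dual to
$\sigma_1,\dots,\sigma_r$.\\
$\Lambda=\ZZ\Phi$ is the root lattice, and $\Ch\subset E$ is the closed
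dominant chamber.\\
$\kappa=\frac12\sum_{\alpha\in\Phi^{+}}m_{\alpha}\alpha$ is the sum of
the positive roots of $G$ which are not fixed by~$\theta$.\\
$\pi(x)=\prod_{\alpha\in\Phi^{+}}\langle\alpha,x\rangle^{m_{\alpha}}$
and $u_k(x)=\langle\omega_k^{\vee},\kappa-x\rangle$ for $x\in E$.\\
$V(\mu)$ is the simple $G$-module of highest weight~$\mu$.\\
$t_{+}=\max\{t,0\}$ for $t\in\RR$.

Any convex polytope $\Omega\subset\Ch$ of dimension~$r$ is equipped with
the probability measure proportional to $\pi(x)\,dx$. The mean value of
a function on $\Omega$ is denoted by~$\Ex$, and its $L^j$-norm
by~$\|\cdot\|_j$.

\section{The valuative criterion}
\label{valuative}

Let $Y$ be a $\QQ$-Fano variety, i.e., a normal projective variety with
klt singularities and ample~$-K_Y$. Let $D$ be a prime divisor on a
smooth birational model $\phi:Z\to Y$. The \emph{log discrepancy}
$A_Y(D)>0$ is one plus the coefficient of $D$ in $K_Z-\phi^{*}K_Y$. For
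sufficiently divisible~$N$, filter $H^0(Y,-NK_Y)$ by the order of
vanishing along~$D$ and choose a basis compatible with the filtration.
The \emph{expected vanishing order} $S_Y(D)$ is the limit, as
$N\to\infty$, of the average of $N^{-1}\ord_D$ over this basis. The
\emph{stability threshold} \cite{FO}, \cite{BJ} is
\[
\delta(Y)=\inf_D\frac{A_Y(D)}{S_Y(D)}.
\]

\begin{theorem}\label{known}
\textup{(1)} $Y$ is K-semistable iff $\delta(Y)\ge1$ \cite{Fuj},
\cite{Li}, \cite{BJ}.

\textup{(2)} If $Y$ has a K\"ahler--Einstein metric, then it is
K-semistable~\cite{Ber}.

\textup{(3)} For smooth~$Y$, let $R(Y)$ be the greatest Ricci lower
bound, i.e., the supremum of all $t$ such that
$\mathrm{Ric}\,\omega\ge t\omega$ for some K\"ahler form
$\omega\in c_1(Y)$. Then $R(Y)=\min\{1,\delta(Y)\}$ \cite{BBJ},
\cite{CRZ}.
\end{theorem}

\section{The anticanonical polytope}
\label{polytope}

We need the following facts from \cite{CP} and~\cite{Vust}. The
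coordinate algebra of $G/H$ is multiplicity free:
\[
\CC[G/H]=\bigoplus_{\mu\in\Lambda\cap\Ch}\CC[G/H]_{\mu},
\qquad \CC[G/H]_{\mu}\cong V(\mu)^{*}.
\]
For each $G$-invariant discrete valuation of $\CC(G/H)$ there is a
vector $\xi\in\Ch$ such that the valuation equals
$-\langle\xi,\mu\rangle$ on $\CC[G/H]_{\mu}\setminus\{0\}$. For
$\ord_{D_k}$ this vector is~$\omega_k^{\vee}$. The intersection of all
$D_k$ is a flag variety of~$G$. Its anticanonical bundle has
weight~$\kappa$, and the restriction of $\mathcal{O}(D_k)$ to it has
weight~$\sigma_k$.

We call a polytope \emph{admissible} if it has dimension $r$ and is of
the form
\[
\Omega=\{x\in\Ch\mid\langle\xi_j,x\rangle\le d_j,\ j=1,\dots,l\},
\qquad \xi_j\in\Ch,\quad d_j\in\RR.
\]

\begin{proposition}\label{AS}
For every $\QQ$-Fano equivariant compactification $Y$ of $G/H$ there is
an admissible polytope $\Omega$ such that, for $k=1,\dots,r$,
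\[
A_Y(D_k)+u_k\ge0\ \text{ on }\Omega,
\qquad S_Y(D_k)=A_Y(D_k)+\Ex u_k.
\]
\end{proposition}
\begin{proof}
The isotropy representation of $H$ is orthogonal. Hence $-2K_{G/H}$ has
a nowhere vanishing $G$-invariant section~$\varpi$. By adjunction, the
restriction of $-K_X$ to the closed orbit has weight
$\kappa+\sigma_1+\dots+\sigma_r$. The divisor of $\varpi$ on $X$ is a
combination of the~$D_k$, and comparison of weights shows that the
coefficient of $D_k$ is $2(1+\langle\omega_k^{\vee},\kappa\rangle)$.

Let $Y_1,\dots,Y_l$ be the boundary divisors of~$Y$, let $\xi_j\in\Ch$
be the corresponding vectors, and let $2d_j$ be the order of $\varpi$
along~$Y_j$. Define $\Omega$ by these data. As $Y$ is normal, we have
for sufficiently divisible~$N$
\[
H^0(Y,-NK_Y)=\bigoplus_{\mu\in\Lambda\cap N\Omega}
\CC[G/H]_{\mu}\cdot\varpi^{N/2}.
\]
Since $Y$ is projective and $-K_Y$ is ample, $\Omega$ is bounded and has
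dimension~$r$.

Take a resolution $\phi:Z\to Y$ on which $D_k$ appears. At the generic
point of $D_k$ we have $\phi^{*}(-K_Y)=-K_Z+(A_Y(D_k)-1)D_k$. Therefore
every nonzero element of the summand indexed by $\mu$ vanishes along
$D_k$ to the order
\[
-\langle\omega_k^{\vee},\mu\rangle
+N(1+\langle\omega_k^{\vee},\kappa\rangle)+N(A_Y(D_k)-1)
=N\bigl(A_Y(D_k)+u_k(\mu/N)\bigr).
\]
This number is non-negative, which gives the first assertion.

The filtration by $\ord_{D_k}$ is $G$-stable, so its terms are sums of
the above summands. For $\mu\in E$ and a root $\beta$ of $G$ we have
$\langle\beta,\mu\rangle=\frac12\langle\beta-\theta\beta,\mu\rangle$.
By Weyl's formula, $\dim V(\mu)$ is thus a polynomial on $E$ whose
leading form is a positive multiple of~$\pi$. The averages defining
$S_Y(D_k)$ are therefore ratios of Riemann sums, and they tend to the
mean value of $A_Y(D_k)+u_k$.
\end{proof}

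\begin{Example}
Let $Y=X=\PP^2$ be the space of binary quadrics, with the conic $D_1$ as
boundary. Here $\kappa=\sigma_1/2$. In the coordinate
$t=\langle\omega_1^{\vee},x\rangle$ we have $\Omega=[0,3/2]$, and the
density is proportional to~$t$. Hence $\Ex t=1$ and $S_Y(D_1)=1/2$.
\end{Example}

The next three sections are devoted to the proof of the following
statement, in which no geometry remains.

\begin{proposition}\label{fluct}
There is an absolute constant $c>0$ with the following property. Let
$r\ge9$, let $\Omega$ be an admissible polytope, and let $b\ge1$. If
$u_k\ge-b$ on $\Omega$ and $\Ex u_k\le b$ for all~$k$, then
$b\ge c\sqrt r$.
\end{proposition}

\section{Coordinates}
\label{coord}

We keep the assumptions of Proposition~\ref{fluct}. As $r\ge9$, the
system $\Phi$ is of type $\Aa_{n-1}$ with $n=r+1$, or of type $\Bb_n$,
$\Cc_n$, $\BC_n$, or $\Dd_n$ with $n=r$. Realize it in $\RR^n$ in the
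standard way, so that $\sigma_k=e_k-e_{k+1}$ for $k<n$. In type~$\Aa$
the space $E$ is the hyperplane $\sum x_i=0$. By Cartan's
classification \cite[Ch.~X]{Hel}, the roots of the form $e_i\pm e_j$,
$i\ne j$, have a common multiplicity
\[
m\in\{1,2,4\}.
\]
In type~$\Aa$ we have
\[
\kappa_i=\frac{m(n+1-2i)}{2},\qquad \pi(x)=\prod_{i<j}(x_i-x_j)^m.
\]
In the other types let $m'$, $m''$ be the multiplicities of $e_i$,
$2e_i$ (zero if the vector is not a root), and put $p=m'/2+m''$,
$q=m'+m''$. Then, up to a constant factor in~$\pi$,
\[
\kappa_i=p+m(n-i),\qquad
\pi(x)=\prod_{i<j}(x_i^2-x_j^2)^m\prod_ix_i^q .
\]
The numbers $p,q$ are not bounded in terms of~$n$. We shall only use
that $0\le q\le2p$. All constants implied by the symbol $O$ are
absolute.

Consider the affine functions
\[
s_k(x)=2b+\sum_{i\le k}(\kappa_i-x_i),\qquad k=0,\dots,n.
\]
The sum on the right is one of $0$, $u_k$, $2u_n$ (types $\Cc$
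and~$\Dd$, $k=n$), and $u_{n-1}+u_n$ (type~$\Dd$, $k=n-1$). Hence
$s_k\ge0$ on $\Omega$ and $\Ex s_k\le4b$.

On $\Ch$ we have $x_1\ge\dots\ge x_n$, and also $x_n\ge0$ in types
$\Bb$, $\Cc$,~$\BC$. In type~$\Dd$ the change of the sign of $x_n$
preserves the assumptions, so we may suppose that
$\Omega\cap\{x_n\ge0\}$ has measure at least~$1/2$. In this type we
replace $\Omega$ by that intersection from now on. So in all cases
\begin{equation}\label{sk}
s_k\ge0\ \text{ on }\Omega,\qquad \Ex s_k\le8b,
\end{equation}
and outside type~$\Aa$ all coordinates are non-negative on~$\Omega$.

For $t\in\RR$ define a function on $\Omega$ by
\[
h(t)=2b+\sum_i(\kappa_i-t)_{+}-\sum_i(x_i-t)_{+}.
\]

\begin{lemma}\label{hbound}
We have $h(t)\ge0$, and $\|h(t)\|_8=O(b)$ uniformly in~$t$.
\end{lemma}
\begin{proof}
For a non-increasing sequence,
$\sum_i(x_i-t)_{+}=\max_{0\le k\le n}\sum_{i\le k}(x_i-t)$. Taking the
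index $k$ at which the maximum is attained for~$x$, we get
$h(t)\ge s_k\ge0$. Taking the index $k(t)$ at which it is attained
for~$\kappa$, we get $h(t)\le s_{k(t)}$. The index $k(t)$ does not
depend on~$x$.

The density $\pi$ is log-concave on~$\Omega$. By Borell's lemma
\cite{Bor}, \cite[App.~III]{MS}, the $L^8$-norm of an affine function
with respect to a log-concave probability measure is at most an absolute
constant times its $L^1$-norm. It remains to apply~\eqref{sk}.
\end{proof}

Put $o=(\kappa_1+\kappa_n)/2$. We compare two measures of mass~$n$ on
the line. The first is $\nu$, the sum of unit masses at
$x_1,\dots,x_n$. The second is~$\lambda$, which has density $1/m$ on
$[o-mn/2,o+mn/2]$ and vanishes elsewhere. Set
\[
\eta=\lambda-\nu,\qquad Q(t)=\int(t'-t)_{+}\,d\eta(t').
\]

\begin{lemma}\label{parts}
We have $\|Q(t)\|_8=O(b)$ uniformly in~$t$. If $f\in C^2(\RR)$, $f''$ is
integrable, and $f'(t)\to0$ as $t\to-\infty$, then
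\[
\eta(f)=\int f''(t)Q(t)\,dt,\qquad
\|\eta(f)\|_8=O\Bigl(b\int|f''(t)|\,dt\Bigr).
\]
\end{lemma}
\begin{proof}
The support of $\lambda$ is the union of the segments of length $m$
centered at the~$\kappa_i$. The function $t'\mapsto(t'-t)_{+}$ is affine
on all of them but at most one. On that segment its average differs from
its value at the center by at most~$m/8$. Thus $|Q(t)-h(t)+2b|\le m/8$,
and the first assertion follows from Lemma~\ref{hbound}.

We have $Q''=\eta$ in the sense of distributions. The function $Q$
vanishes for $t\gg0$, and it is constant for $t\ll0$ because $\eta$ has
mass zero. Integrating by parts twice gives the formula for~$\eta(f)$.
The estimate follows from Minkowski's integral inequality.
\end{proof}

\section{Sums over a window}
\label{sums}

Let $w$ be a real number such that
\begin{equation}\label{w}
b\le w\le n/8,
\end{equation}
and put $y=(t-o)/w$, $y_i=(x_i-o)/w$. In this coordinate the support of
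$\lambda$ is $[-a,a]$, where $a=mn/(2w)\ge4$.

Let $\gamma$ be a smooth function with support in~$[-1,1]$, and let
$g(t)=\gamma(y)$. The constants in the next lemma depend on~$\gamma$,
but only four fixed functions $\gamma$ will be used. Put
\[
I(g)=\sum_{i<j}\frac{g(x_i)-g(x_j)}{x_i-x_j}.
\]

\begin{lemma}\label{window}
The following estimates hold:
\begin{gather}
\Bigl\|\nu(g)-\frac wm\int\gamma(y)\,dy\Bigr\|_8=O(b/w),
\qquad \|\nu(g')\|_8=O(b/w^2),\label{lin}\\
\|I(g)\|_4=O(w^2/n+b/w).\label{quad}
\end{gather}
\end{lemma}
\begin{proof}
We have $\lambda(g)=\frac wm\int\gamma$ and $\lambda(g')=0$, while
$\int|g''|=O(1/w)$ and $\int|g'''|=O(1/w^2)$. So \eqref{lin} follows
from Lemma~\ref{parts}.

Consider the smooth symmetric functions
\[
\Gamma_0(y,y')=\frac{\gamma(y)-\gamma(y')}{y-y'},\qquad
\Gamma(t,t')=\frac{g(t)-g(t')}{t-t'}=\frac1w\Gamma_0(y,y').
\]
If $|y'|\ge2$, then $\Gamma_0$ equals $\gamma(y)/(y-y')$ for $|y|\le1$
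and vanishes for $|y|\ge1$. Together with the symmetry, this gives
\begin{equation}\label{decay}
\partial_y^i\partial_{y'}^j\Gamma_0
=O\bigl((1+|y|)^{-1-i}(1+|y'|)^{-1-j}\bigr),\qquad 0\le i,j\le2.
\end{equation}
Since $\nu=\lambda-\eta$, we have
\[
2I(g)+\nu(g')=(\nu\otimes\nu)(\Gamma)
=(\lambda\otimes\lambda)(\Gamma)-2(\eta\otimes\lambda)(\Gamma)
+(\eta\otimes\eta)(\Gamma).
\]
We estimate the three terms on the right.

The first one is computed by taking principal values:
\[
(\lambda\otimes\lambda)(\Gamma)
=\frac{2w}{m^2}\int_{-1}^{1}\gamma(y)\log\frac{a+y}{a-y}\,dy
=O(w/a)=O(w^2/n).
\]

Next, $(\eta\otimes\lambda)(\Gamma)=\eta(f)$, where
\[
f(t)=\frac1m\int_0^a\bigl(\Gamma_0(y,y')+\Gamma_0(y,-y')\bigr)\,dy'.
\]
For $y'\le2$ the second $y$-derivative of the integrand is
$O((1+|y|)^{-3})$ by~\eqref{decay}. For $y'\ge2$ the integrand equals
$2y\gamma(y)/(y^2-y'^2)$. Its second $y$-derivative is then
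$O(y'^{-2})$ and is supported in $|y|\le1$. Hence
$\int|f''(t)|\,dt=O(1/w)$. Also $f'$ tends to zero at infinity. By
Lemma~\ref{parts}, $\|\eta(f)\|_8=O(b/w)$.

Finally, \eqref{decay} allows us to apply Lemma~\ref{parts} in each
variable:
\[
(\eta\otimes\eta)(\Gamma)
=\iint\partial_t^2\partial_{t'}^2\Gamma(t,t')\,Q(t)Q(t')\,dt\,dt'.
\]
Here $\iint|\partial_t^2\partial_{t'}^2\Gamma|=O(w^{-3})$, and
$\|Q(t)Q(t')\|_4=O(b^2)$ by H\"older's inequality. So the $L^4$-norm of
this term is $O(b^2/w^3)$, which is $O(b/w)$ because $1\le b\le w$.
\end{proof}

\section{A contracting vector field}
\label{field}

Fix once and for all a nonzero smooth even function $\chi\ge0$ with
support in~$[-1,1]$. Define a vector field on $\RR^n$ by
\begin{equation}\label{v}
v(x)=-\frac1w\sum_{i<j}\chi(y_i)\chi(y_j)(y_i-y_j)(e_i-e_j).
\end{equation}
It draws together the coordinates lying in the window $[o-w,o+w]$ and
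does not move the others. We write $vf$ for the derivative of a function
$f$ along~$v$. For $k=0,1,2$ put
\[
g_k(t)=y^k\chi(y),\qquad M_k=\frac1w\nu(g_k),\qquad
\overline M_k=\frac1m\int y^k\chi(y)\,dy.
\]
The components of $v$ satisfy
\begin{equation}\label{vi}
v_i=M_1g_0(x_i)-M_0g_1(x_i),\qquad \sum_iv_i=0,\qquad
\sum_i|v_i|\le2wM_0^2.
\end{equation}
In particular, in type~$\Aa$ the field is tangent to every hyperplane
$\sum x_i=\mathrm{const}$, so its divergence in $E$ coincides with its
divergence in~$\RR^n$. By \eqref{lin} and~\eqref{w},
\begin{equation}\label{M}
\|M_k-\overline M_k\|_8=O(b/w^2),\qquad \|M_k\|_8=O(1).
\end{equation}
Outside type~$\Aa$ we have $o=p+m(n-1)/2$, and \eqref{w} gives
\begin{equation}\label{far}
o-w\ge p+n/4.
\end{equation}

The first property of $v$ is that it almost preserves the
measure~$\pi\,dx$.

\begin{lemma}\label{div}
The function $J=\dv v+v(\log\pi)$ satisfies
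\[
\|J\|_2=O(w^2/n+b/w).
\]
\end{lemma}
\begin{proof}
Differentiating \eqref{vi} and using $g_1'g_0-g_0'g_1=g_0^2/w$, we get
\[
\dv v=M_1\nu(g_0')-M_0\nu(g_1')+w^{-2}\nu(g_0^2).
\]
By \eqref{lin} and~\eqref{M}, its $L^2$-norm is $O(b/w^2+1/w)=O(b/w)$.

In the interior of $\Omega$ we have
\[
v(\log\pi)=m\bigl(M_1I(g_0)-M_0I(g_1)\bigr)+\sum_iv_i\Psi(x_i),
\]
where $\Psi=0$ in type~$\Aa$, and otherwise
\[
\Psi(t)=\sum_{j=1}^n\frac{m}{t+x_j}+\frac{q-m/2}{t}.
\]
The first summand satisfies the required bound by \eqref{quad},
\eqref{M}, and H\"older's inequality. Consider the second one outside
type~$\Aa$. As all $x_j\ge0$, it follows from \eqref{far} that for
$|t-o|\le w$
\[
|\Psi'(t)|\le\frac{4n+2p+2}{(p+n/4)^2}=O(1/n).
\]
We have $v_i=0$ unless $|x_i-o|\le w$. Hence, by~\eqref{vi},
\[
\Bigl|\sum_iv_i\Psi(x_i)\Bigr|
=\Bigl|\sum_iv_i\bigl(\Psi(x_i)-\Psi(o)\bigr)\Bigr|
=O(M_0^2w^2/n).
\]
By \eqref{M}, the $L^2$-norm of this is $O(w^2/n)$.
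\end{proof}

The second property is that $v$ increases the function
\[
L=\frac1w\int_{o-w}^{o+w}h(t)\,dt
\]
at a rate of order~$w$. By Lemma~\ref{hbound},
\begin{equation}\label{L}
L\ge0\ \text{ on }\Omega,\qquad \|L\|_2=O(b).
\end{equation}

\begin{lemma}\label{speed}
The function $L$ is of class $C^1$, and
\[
\Ex(vL)=w\,\overline M_0\overline M_2+O(b/w).
\]
\end{lemma}
\begin{proof}
The derivative $-\partial L/\partial x_i$ equals $0$ for $y_i\le-1$,
$y_i+1$ for $|y_i|\le1$, and $2$ for $y_i\ge1$. So it is continuous.
Since $v_i=0$ for $|y_i|\ge1$, formulas \eqref{vi} give
\[
vL=-\sum_iv_i(y_i+1)=w(M_0M_2-M_1^2).
\]
Now use \eqref{M} and the equality $\overline M_1=0$, which holds
because $\chi$ is even.
\end{proof}

The third property is that no mass leaves $\Omega$ along~$v$.

\begin{lemma}\label{stokes}
$\Ex(vL)+\Ex(LJ)\le0$.
\end{lemma}
\begin{proof}
We have $\dv(L\pi v)=\pi\cdot(vL+LJ)$ in the interior of~$\Omega$. By
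the divergence theorem, it suffices to check that the outward flux of
the $C^1$ field $L\pi v$ through each facet of $\Omega$ is non-positive.

On the walls of $\Ch$ we have $\pi=0$. On the additional facet $x_n=0$
in type~$\Dd$ we have $v_n=0$ by~\eqref{far}. Any other facet has an
outer normal $\xi_j\in\Ch$. By~\eqref{v}, for $x\in\Ch$ the vector
$-v(x)$ is a non-negative combination of positive roots, whence
$\langle\xi_j,v\rangle\le0$. Finally, $L\pi\ge0$ by~\eqref{L}.
\end{proof}

\begin{proof}[Proof of Proposition~\textup{\ref{fluct}}]
By Lemma~\ref{stokes} and the Cauchy--Schwarz inequality,
$\Ex(vL)\le\|L\|_2\|J\|_2$. Substitute \eqref{L} and
Lemmas~\ref{div},~\ref{speed}, and divide by~$w$. The product
$\overline M_0\overline M_2$ is bounded below by a positive absolute
constant, as $m\le4$. Since $b\ge1$, we obtain an absolute constant
$c_1\ge1$ such that
\[
1\le c_1\Bigl(\frac{bw}{n}+\frac{b^2}{w^2}\Bigr)
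\]
for every $w$ satisfying~\eqref{w}.

Put $\zeta=\sqrt{2c_1}$. If $\zeta b\le n/8$, we may take $w=\zeta b$,
and the inequality becomes $b^2\ge n/(2c_1\zeta)$. Otherwise
$b>n/(8\zeta)\ge\sqrt n/(8\zeta)$. As $n\ge r$, in both cases
$b\ge c\sqrt r$ with an absolute constant $c>0$.
\end{proof}

\section{Instability}
\label{instab}

Let $c$ be the constant of Proposition~\ref{fluct}, and fix an integer
$r_0\ge9$ such that $c\sqrt{r_0}>1$.

\begin{theorem}\label{main}
Let $G/H$ be an irreducible adjoint symmetric space of rank $r\ge r_0$,
and let $Y$ be a $\QQ$-Fano equivariant compactification of~$G/H$. Then
there is an index $k$ such that
\[
A_Y(D_k)\ge c\sqrt r\qquad\text{or}\qquad S_Y(D_k)\ge c\sqrt r.
\]
Consequently,
\[
\min\{1,\delta(Y)\}\le\frac{\max_kA_Y(D_k)}{c\sqrt r}.
\]
\end{theorem}
\begin{proof}
Let $b$ be the largest of the numbers $1$, $A_Y(D_k)$, $S_Y(D_k)$, where
$k=1,\dots,r$. On the polytope of Proposition~\ref{AS} we have
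$u_k\ge-b$ and $\Ex u_k=S_Y(D_k)-A_Y(D_k)\le b$. By
Proposition~\ref{fluct}, $b\ge c\sqrt r>1$. This proves the first
assertion.

If some $A_Y(D_k)$ is at least $c\sqrt r$, the right-hand side of the
second assertion is at least~$1$. Otherwise $S_Y(D_k)\ge c\sqrt r$ for
some~$k$, and we use $\delta(Y)\le A_Y(D_k)/S_Y(D_k)$.
\end{proof}

Recall that $Y$ is \emph{toroidal} iff the identity map of $G/H$ extends
to a morphism $Y\to X$. In this case each $D_k$ is a divisor on $Y$
itself, so $A_Y(D_k)=1$. Combining Theorems \ref{known} and~\ref{main},
we obtain:

\begin{Corollary}
Let $r\ge r_0$, and let $Y$ be a toroidal $\QQ$-Fano compactification
of~$G/H$, for instance the wonderful one if it is Fano. Then
\[
\delta(Y)\le\frac1{c\sqrt r}<1.
\]
Thus $Y$ is K-unstable and has no K\"ahler--Einstein metric. If $Y$ is
smooth, then $R(Y)\le1/(c\sqrt r)$.
\end{Corollary}

\section{Examples}
\label{examples}

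A line bundle on $X$ is ample (resp.\ globally generated) iff its
restriction to the closed orbit has this property \cite{CP},
\cite{Bri}. So $X$ is Fano iff $\kappa+\sum\sigma_k$ lies in the
interior of~$\Ch$. In the coordinates of~\S\ref{coord}, the sum
$\sum\sigma_k$ equals $e_1-e_n$ in type~$\Aa$, $e_1$ in types $\Bb$
and~$\BC$, $e_1+e_n$ in type~$\Cc$, and $e_1+e_{n-1}$ in type~$\Dd$.
Hence for $r\ge9$ the weight $\kappa+\sum\sigma_k$ is always dominant,
and it lies on a wall exactly when $m=1$ and $\Phi$ is of type $\Cc$
or~$\Dd$. All irreducible symmetric pairs of rank $r\ge9$ are listed in
Table~\ref{series}.

\begin{table}[ht]
\caption{Symmetric pairs of rank $r\ge9$}\label{series}
\footnotesize
\begin{tabular}{|c|c|c|c|c|}
\hline
$\mathfrak g$ & $\mathfrak h$ & $\Phi$ & $m$ & $X$ is Fano\\
\hline
$\mathfrak{sl}_{r+1}$ & $\mathfrak{so}_{r+1}$ & $\Aa_r$ & 1 & Yes\\
$\mathfrak{sl}_{2r+2}$ & $\mathfrak{sp}_{2r+2}$ & $\Aa_r$ & 4 & Yes\\
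$\mathfrak{sl}_{r+l}$, $l\ge r$ &
$\mathfrak{s}(\mathfrak{gl}_r\oplus\mathfrak{gl}_l)$ &
$\BC_r$ or $\Cc_r$ & 2 & Yes\\
$\mathfrak{so}_{r+l}$, $l>r$ & $\mathfrak{so}_r\oplus\mathfrak{so}_l$ &
$\Bb_r$ & 1 & Yes\\
$\mathfrak{so}_{2r}$ & $\mathfrak{so}_r\oplus\mathfrak{so}_r$ &
$\Dd_r$ & 1 & No\\
$\mathfrak{so}_{2l}$, $[l/2]=r$ & $\mathfrak{gl}_l$ &
$\BC_r$ or $\Cc_r$ & 4 & Yes\\
$\mathfrak{sp}_{2r}$ & $\mathfrak{gl}_r$ & $\Cc_r$ & 1 & No\\
$\mathfrak{sp}_{2r+2l}$, $l\ge r$ &
$\mathfrak{sp}_{2r}\oplus\mathfrak{sp}_{2l}$ &
$\BC_r$ or $\Cc_r$ & 4 & Yes\\
$\mathfrak h\oplus\mathfrak h$ & simple of rank $r$ &
$\Aa_r,\Bb_r,\Cc_r,\Dd_r$ & 2 & Yes\\
\hline
\end{tabular}
\end{table}

In each Fano series $X$ is K-unstable for $r\ge r_0$, whatever the value
of~$l$. In the two remaining series $-K_X$ is globally generated and
big. The anticanonical model $Y$ of $X$ is then a Gorenstein Fano
compactification of~$G/H$, and $X\to Y$ is crepant. So again
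$A_Y(D_k)=1$ for all~$k$, and Theorem~\ref{main} gives
$\delta(Y)\le1/(c\sqrt r)$ for $r\ge r_0$.

\begin{Example}
The first row of the table gives the variety $X$ of complete quadrics
in~$\PP^{n-1}$, $n=r+1$. For $n>r_0$ it has no K\"ahler--Einstein
metric, it is destabilized by one of its boundary divisors, and
\[
R(X)\le\frac1{c\sqrt{n-1}}.
\]
The same holds for complete collineations of~$\CC^n$ and for complete
skew forms on~$\CC^{2n}$.
\end{Example}

\begin{Example}
The first alternative in Theorem~\ref{main} cannot be omitted. The
projective space $Y$ of all quadrics in $\PP^{n-1}$ is a
K\"ahler--Einstein compactification of the same symmetric space, and $X$
is obtained from it by blowing up successively the loci of quadrics of
rank at most $1,2,\dots,n-2$. The boundary divisor of $X$ lying over the
quadrics of corank~$j$ has log discrepancy $j(j+1)/2$ over~$Y$. Thus
$\max_kA_Y(D_k)=n(n-1)/2$, and the theorem gives no obstruction.
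\end{Example}

\end{document}
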